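\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

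\title[Approximate characteristics and rough conservation laws]{Approximate characteristics\\ with application to rough conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the well-posedness theorem of Deya, Gubinelli, Hofmanov\'a and Tindel for scalar conservation laws driven by a $p$-rough path, $2\le p<3$, under their assumptions and for their notion of solution. Test functions are composed with flows of ordinary differential equations, chosen according to the binary expansion of the time index. They stay nonnegative and keep three bounded derivatives, so that uniqueness follows from the classical doubling of variables. The same flows give existence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rough paths of Lyons \cite{Lyons} give a pathwise meaning to equations driven by signals as irregular as Brownian motion. A basic nonlinear PDE of this kind is the scalar conservation law
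\begin{equation}\label{eq:scl}
\dd u+\diver\big(A(x,u)\big)\,\dd z=0\quad\text{on }(0,T)\times\R^N,\qquad u(0)=u_0 .
\end{equation}
In the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}, the function $f=\1_{u>\xi}$ solves a linear transport equation with a source term,
\begin{equation}\label{eq:kin}
\dd f=V\cdot\nabla_{x,\xi}f\,\dd z+\partial_\xi m ,
\end{equation}
where $V$ is built from the first derivatives of $A$ and $m$ is an unknown nonnegative measure. Two methods have been used to study \eqref{eq:kin}.
\begin{itemize}
\item Lions, Perthame and Souganidis \cite{LPS1,LPS2} and Gess and Souganidis \cite{GS} transport the test functions along the characteristics. The argument stays close to the deterministic one, but it needs a regular flow. For an $\alpha$-H\"older rough path, \cite{GS} assumes $V\in\mathrm{Lip}^{2+\gamma}$ with $\gamma>1/\alpha$.
\item Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT} read \eqref{eq:kin} as a local expansion in time, using the unbounded rough drivers of Bailleul and Gubinelli \cite{BG}. They prove existence, uniqueness and $L^1$-contraction for $V\in W^{3,\infty}$ and $p\in[2,3)$. This framework also underlies the recent work on rough transport and continuity equations in \cite{GLN,NV}.
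\end{itemize}

The proof in \cite{DGHT} is long. One derives a rough equation for the tensor product of two solutions, and estimates its remainder with the sewing lemma and with smoothing operators on a scale of localized spaces. The test functions produced in this way have no sign. Hence the dissipative term, which the classical proof discards, must be bounded uniformly in the mollification parameter. A compactness argument for this term and a rough Gronwall lemma then conclude. Existence rests on the theory for smooth signals and on further a priori estimates.

We prove the same theorem (Theorem \ref{thm:main} below) without any of these tools. We know of no earlier proof that does so at this regularity. The one new ingredient is Lemma \ref{lem:binary}, a statement about ordinary differential equations. On a uniform partition of $[s,t]$, however fine, it provides volume preserving maps that are uniformly close to the identity in $W^{3,\infty}$, and that satisfy the flow property up to a total error of order $|t-s|^{3/p}$ in $W^{1,\infty}$. They replace the true rough flow, for which the standard theory gives only one derivative. This has three consequences.

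\smallskip\noindent
$\bullet$ A nonnegative test function remains nonnegative when it is composed with these maps. The dissipative term can therefore be discarded, as in the classical case.

\smallskip\noindent
$\bullet$ The two solutions can be advanced one after the other on each time step. No equation for their product is needed, and the remainders in the definition of a solution are used only at a fixed mollification scale.

\smallskip\noindent
$\bullet$ One telescoping sum gives all the estimates needed to construct a solution.

\smallskip
Several ideas are borrowed. Replacing a rough increment by a short path with the same iterated integrals, and comparing dyadic scales, comes from Davie \cite{Davie} and Friz and Victoir \cite{FV08}; see also the approximate flows of Bailleul \cite{Bailleul}. Lemma \ref{lem:binary} rearranges their argument so as to keep the regularity of the approximations. Transported test functions come from \cite{LPS1,LPS2,GS}. The doubling of variables is due to Kru\v{z}kov \cite{Kruzkov}, and we use the kinetic form of \cite{Perthame,DV}. From \cite{DGHT} we keep the order of the limits: the mollification is removed on a fixed time interval, which is subdivided only afterwards. For existence we use the transport-collapse scheme of Brenier \cite{Brenier} and Giga and Miyakawa \cite{GM}. It was applied to rough fluxes, with the true characteristics and the regularity of \cite{GS}, by Gess, Perthame and Souganidis \cite{GPS}.

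No result of \cite{DGHT} is used. Besides standard facts on ordinary differential equations and weak compactness, we quote only the continuity of the $p$-variation of a continuous path.

\subsection*{Outline of the paper}
Section \ref{sec:char} constructs the approximate characteristics. Section \ref{sec:setting} recalls the notion of solution and states the theorem. Uniqueness, reduction and contraction are proved in Section \ref{sec:uniq}. Section \ref{sec:apriori} contains the estimates for the scheme, and Section \ref{sec:exist} passes to the limit in it.

\section{General estimates for approximate characteristics}\label{sec:char}

\subsection{Notation}
We fix $p\in[2,3)$ and set $d=N+1$. Points of $\R^d$ are written $\bx=(x,\xi)$ or $\by=(y,\zeta)$, and $f(\vp)=\int f\vp$. Repeated indices are summed. We set $E_n=W^{n,1}(\R^d)\cap W^{n,\infty}(\R^d)$ and denote its dual by $E_{-n}$. A \emph{control} is a function $\omega(s,t)\ge0$ of $s\le t$ such that $\omega(s,r)+\omega(r,t)\le\omega(s,t)$. It is \emph{regular} if $\omega(s,t)\to0$ uniformly as $t-s\to0$.

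A \emph{continuous weak geometric $p$-rough path} on $[0,T]$ is a family $\bZ_{st}=(Z^1_{st},Z^2_{st})\in\R^K\times\R^{K\times K}$ such that $|Z^1_{st}|^p+|Z^2_{st}|^{p/2}$ is bounded by a regular control and, for $s\le r\le t$,
\begin{equation}\label{eq:chen}
Z^1_{st}=Z^1_{sr}+Z^1_{rt},\qquad Z^{2,ij}_{st}=Z^{2,ij}_{sr}+Z^{2,ij}_{rt}+Z^{1,i}_{sr}Z^{1,j}_{rt},\qquad Z^{2,ij}_{st}+Z^{2,ji}_{st}=Z^{1,i}_{st}Z^{1,j}_{st}.
\end{equation}
We extend it to $[-1,T+1]$ with zero increments outside $[0,T]$. In this section we assume that
\begin{equation}\label{eq:holder}
|Z^1_{st}|+|Z^2_{st}|^{1/2}\le C_Z|t-s|^{1/p}.
\end{equation}
By Remark \ref{rem:time}, this is no restriction.

Let $V^1,\dots,V^K\in W^{3,\infty}(\R^d;\R^d)$ be divergence free, and set
\[
L_i=V^i\cdot\nabla,\qquad A^*_{st}\vp=-Z^{1,i}_{st}L_i\vp+Z^{2,ij}_{st}L_iL_j\vp .
\]
The constants $C$, and those hidden in $\lesssim$, depend only on $N,K,p,T,C_Z$, on $\|V\|_{W^{3,\infty}}$ and on two fixed bump functions.

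\subsection{Flows along short paths}
For a piecewise linear path $\gamma:[0,1]\to\R^K$, we denote by $\Phi^\gamma$ the map $\bx\mapsto X_1$, where
\[
\dot X_\sigma=-V^i(X_\sigma)\,\dot\gamma^i_\sigma,\qquad X_0=\bx .
\]
We say that $\gamma$ \emph{represents} $\bZ_{st}$ if
\[
\gamma_1-\gamma_0=Z^1_{st},\qquad \iint_{\sigma_1<\sigma_2}\dd\gamma^i_{\sigma_1}\dd\gamma^j_{\sigma_2}=Z^{2,ij}_{st}.
\]
If $\alpha$ represents $\bZ_{sr}$ and $\beta$ represents $\bZ_{rt}$, then $\alpha$ followed by $\beta$ represents $\bZ_{st}$, by \eqref{eq:chen}. Its flow is $\Phi^\beta\circ\Phi^\alpha$.

Let $\gamma_{st}$ consist of the segment with increment $Z^1_{st}$ followed, for each $i<j$, by a square loop of signed area $\frac12(Z^{2,ij}_{st}-Z^{2,ji}_{st})$ in the coordinate plane $(i,j)$. The segment contributes the symmetric part of $Z^2_{st}$, and the loops contribute the antisymmetric part. Thus $\gamma_{st}$ represents $\bZ_{st}$, and its length is $\lesssim|t-s|^{1/p}$. We write $\Phi_{st}=\Phi^{\gamma_{st}}$.

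\begin{lemma}\label{lem:ode}
Let $\gamma$ and $\tilde\gamma$ have length at most $\ell$, where $\ell\lesssim1$.
\begin{enumerate}
\item[(a)] The map $\Phi^\gamma$ is a volume preserving bijection, and
\[
\|\Phi^\gamma-\id\|_{W^{3,\infty}}+\|(\Phi^\gamma)^{-1}-\id\|_{W^{3,\infty}}\lesssim\ell .
\]
\item[(b)] If $\gamma$ represents $\bZ_{st}$, then
\[
\|\vp\circ\Phi^\gamma-\vp-A^*_{st}\vp\|_{L^k}\lesssim\ell^3\|\nabla\vp\|_{W^{2,k}},\qquad k\in\{1,\infty\}.
\]
\item[(c)] If $\gamma$ and $\tilde\gamma$ both represent $\bZ_{st}$, then $\|\Phi^\gamma-\Phi^{\tilde\gamma}\|_{W^{1,\infty}}\lesssim\ell^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Volume is preserved because $\diver V^i=0$. For smooth $V$, differentiating the equation up to three times and using the classical Gronwall lemma gives $\|X_\sigma-\id\|_{W^{3,\infty}}\lesssim\ell$ for all $\sigma$. The bound extends to $V\in W^{3,\infty}$ by mollification. The inverse is the flow along the reversed path. This proves (a).

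For smooth $\vp$, three applications of the chain rule give
\begin{equation}\label{eq:taylor}
\vp\circ\Phi^\gamma-\vp-A^*_{st}\vp=-\iiint_{\sigma_1<\sigma_2<\sigma_3}(L_iL_jL_l\vp)\circ X_{\sigma_1}\,\dd\gamma^i_{\sigma_1}\dd\gamma^j_{\sigma_2}\dd\gamma^l_{\sigma_3}.
\end{equation}
Since $X_\sigma$ preserves volume, (b) follows for smooth $\vp$, and then in general by mollification. Now let $\vp$ be a coordinate function. Then $L_iL_jL_l\vp$ involves at most two derivatives of $V$, so it belongs to $W^{1,\infty}$. The right-hand side of \eqref{eq:taylor} therefore has $W^{1,\infty}$-norm $\lesssim\ell^3$. Subtracting the identities for $\gamma$ and $\tilde\gamma$ gives (c).
\end{proof}

\subsection{A binary decomposition}
Consider a fine partition of $[s,t]$. If we composed the maps $\Phi_{rr'}$ over all its intervals, we would follow a very long path and lose the bound of Lemma \ref{lem:ode}(a). Instead, we go from each point of the partition to $t$ using at most one interval of each dyadic size.

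\begin{lemma}[Approximate characteristics]\label{lem:binary}
Let $\pi$ be the partition of $[s,t]$ into $n$ intervals of equal length $h$, and let $\eta=|t-s|^{1/p}$. To each point $r$ of $\pi$ one can associate a map $\Theta_r$, which is the flow along a path of length $\lesssim\eta$ representing $\bZ_{rt}$, in such a way that $\Theta_t=\id$ and
\begin{equation}\label{eq:binary}
\sum_{[r,r']\in\pi}\|\Theta_{r'}\circ\Phi_{rr'}-\Theta_r\|_{W^{1,\infty}}\lesssim\eta^3 .
\end{equation}
The constants do not depend on $n$. If $n$ is a power of $2$, then $\Theta_s=\Phi_{st}$.
\end{lemma}

\begin{proof}
For $r=t-jh$ with $1\le j\le n$, let $2^v$ be the largest power of $2$ dividing $j$, and put $r^*=r+2^vh$. Define recursively
\[
\Theta_t=\id,\qquad \Theta_r=\Theta_{r^*}\circ\Phi_{rr^*}.
\]
Passing from $r$ to $r^*$ erases the lowest nonzero binary digit of $j$. So the chain $r,r^*,r^{**},\dots$ reaches $t$ by steps of distinct lengths $2^ih$. Hence $\Theta_r$ is the flow along a path that represents $\bZ_{rt}$ and has length
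\[
\lesssim\sum_{2^i\le n}(2^ih)^{1/p}\lesssim\eta .
\]
If $n$ is a power of $2$, then $s^*=t$, which gives the last assertion.

The next point $r'=r+h$ has index $j-1=(j-2^v)+2^{v-1}+\dots+2+1$. Its chain therefore reaches $r^*$ after $v$ steps, of lengths $h,2h,\dots,2^{v-1}h$. Consequently
\[
\Theta_{r'}\circ\Phi_{rr'}=\Theta_{r^*}\circ\Phi^\alpha ,
\]
where $\alpha$ represents $\bZ_{rr^*}$ and has length $\lesssim(2^vh)^{1/p}$. By Lemma \ref{lem:ode}(a), the first two derivatives of $\Theta_{r^*}$ and the first derivative of $\Phi^\alpha$ are bounded. The chain rule and Lemma \ref{lem:ode}(c) thus give
\[
\|\Theta_{r'}\circ\Phi_{rr'}-\Theta_r\|_{W^{1,\infty}}\lesssim\|\Phi^\alpha-\Phi_{rr^*}\|_{W^{1,\infty}}\lesssim(2^vh)^{3/p}.
\]
At most $n2^{-v}$ indices $j$ have a given value of $v$. Since $3/p>1$, the sum in \eqref{eq:binary} is
\[
\lesssim nh\sum_{2^v\le n}(2^vh)^{3/p-1}\lesssim(nh)^{3/p}=\eta^3.\qedhere
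\]
\end{proof}

\section{Rough conservation laws I: Setting}\label{sec:setting}

The hypotheses and definitions below are those of \cite[Section 4]{DGHT}. The flux in \eqref{eq:scl} is a map $A:\R^N\times\R\to\R^{N\times K}$. The vector fields in \eqref{eq:kin} are given, in the coordinates $(x,\xi)$, by
\[
V^i=\big(-\partial_\xi A_{\cdot i},\ \diver_xA_{\cdot i}\big),\qquad i=1,\dots,K .
\]
They are divergence free on $\R^d$, so $A^*_{st}$ is the operator $A^{1,*}_{st}+A^{2,*}_{st}$ of \cite{DGHT}.

\begin{hypothesis}\label{hyp:V}
We have $V\in W^{3,\infty}(\R^d)$, and $V(x,0)=0$ for every $x\in\R^N$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:z}
There are $p\in[2,3)$ and a continuous weak geometric $p$-rough path $\bZ$ on $[0,T]$ with $Z^1_{st}=z_t-z_s$.
\end{hypothesis}

A measurable $f:\R^d\to[0,1]$ is a \emph{kinetic function} if $f(x,\xi)=\nu_x((\xi,\infty))$ for a weakly measurable family of probability measures $\nu_x$ with $\iint|\xi|\,\nu_x(\dd\xi)\,\dd x<\infty$. We always write
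\[
\chi=f-\1_{\xi<0},
\]
with the same indices on $\chi$ as on $f$. Up to null sets, $f$ is a kinetic function if and only if it is nonincreasing in $\xi$ and $\chi\in L^1(\R^d)$. In that case $\nu_x=-\partial_\xi f(x,\cdot)$ and $\iint|\xi|\,\nu_x(\dd\xi)\,\dd x=\|\chi\|_{L^1}$. For a measure $m$ on time and space and a set of times $I$, we write $m_I(\vp)=\int_{I\times\R^d}\vp(\bx)\,m(\dd t,\dd\bx)$.

\begin{definition}[Generalized kinetic solution]\label{def:gen}
A measurable $f:[0,T]\times\R^d\to[0,1]$ is a generalized kinetic solution, with the kinetic function $f_0$ as initial datum, if there are kinetic functions $f^\pm_t$, $t\in[0,T]$, and a finite nonnegative Borel measure $m$ on $[0,T]\times\R^d$ with the following properties.
\begin{enumerate}
\item We have $f^+_t=f^-_t=f_t$ for a.e.\ $t$, $f^+_0=f^-_0=f_0$, and $\sup_t\|\chi^\pm_t\|_{L^1}<\infty$.
\item The remainders $f^{\pm,\natural}_{st}\in E_{-3}$, defined for $s<t$ and $\vp\in E_3$ by
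\begin{align}
f^+_t(\vp)&=f^+_s(\vp+A^*_{st}\vp)-m_{(s,t]}(\partial_\xi\vp)+f^{+,\natural}_{st}(\vp),\label{eq:plus}\\
f^-_t(\vp)&=f^-_s(\vp+A^*_{st}\vp)-m_{[s,t)}(\partial_\xi\vp)+f^{-,\natural}_{st}(\vp),\label{eq:minus}
\end{align}
have one-sided limits in each time variable. For some $q<3$ they satisfy, locally in time, $\|f^{\pm,\natural}_{st}\|_{E_{-3}}\le\omega(s,t)^{3/q}$ with a regular control $\omega$.
\end{enumerate}
\end{definition}

Here ``locally'' refers to a covering of $[0,T]$ by relatively open intervals, or by finitely many closed ones. In both cases, $[0,T]$ can be cut into finitely many closed intervals on each of which the bound holds. (A covering such as $[0,t_0)\cup[t_0,T]$ must be excluded, as it would allow an arbitrary jump at $t_0$.) The solution we construct satisfies the bound on all of $[0,T]$.

\begin{definition}[Kinetic solution]
A function $u\in L^\infty(0,T;L^1(\R^N))$ is a kinetic solution of \eqref{eq:scl} with initial datum $u_0\in L^1(\R^N)$ if $\1_{u>\xi}$ is a generalized kinetic solution with initial datum $\1_{u_0>\xi}$.
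\end{definition}

\subsection{The main result}

\begin{theorem}[Deya, Gubinelli, Hofmanov\'a and Tindel]\label{thm:main}
Assume Hypotheses \ref{hyp:V} and \ref{hyp:z}, and let $u_0\in L^1(\R^N)\cap L^2(\R^N)$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:scl} has exactly one kinetic solution, and this solution lies in $L^\infty(0,T;L^2(\R^N))$.
\item[(ii)] Every generalized kinetic solution with initial datum $\1_{u_0>\xi}$ is equal almost everywhere to $\1_{u>\xi}$, where $u$ is a kinetic solution with initial datum $u_0$.
\item[(iii)] Two kinetic solutions $u_1,u_2$ with initial data $u_{1,0},u_{2,0}$ satisfy, for a.e.\ $t\in[0,T]$,
\[
\|(u_1(t)-u_2(t))^+\|_{L^1}\le\|(u_{1,0}-u_{2,0})^+\|_{L^1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Change of time]\label{rem:time}
If a continuous path in a metric space has finite $p$-variation, then the $p$-th power of its $p$-variation on $[s,t]$ is a continuous control \cite[Proposition 5.8]{FV}. We apply this to $\bZ$ in the step-two nilpotent group, whose Carnot--Carath\'eodory distance is comparable to $|Z^1_{st}|+|Z^2_{st}|^{1/2}$. This gives a continuous control $\omega_Z$ dominating $|Z^1|^p+|Z^2|^{p/2}$. In the new time $t+\omega_Z(0,t)$, rescaled to $[0,T]$, condition \eqref{eq:holder} holds.

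An increasing homeomorphism of $[0,T]$ preserves regular controls and the relations \eqref{eq:plus}--\eqref{eq:minus}, with $m$ pushed forward. It need not preserve null sets. However, Proposition \ref{prop:compare} uses only properties of $f^+$ that hold at every time, and the exceptional set in Proposition \ref{prop:exist} is countable. We may and do assume \eqref{eq:holder} in the proofs of these two propositions. Theorem \ref{thm:main} is deduced from them in the original time.
\end{remark}

\section{Rough conservation laws II: Uniqueness and reduction}\label{sec:uniq}

\subsection{General strategy}
Let $f^1,f^2$ be generalized kinetic solutions with measures $m^1,m^2$, and let $\mu$ be the time marginal of $m^1+m^2$. Set
\[
f_t=f^{1,+}_t,\qquad g_t=1-f^{2,+}_t,\qquad H_t=\int_{\R^d}f_tg_t,\qquad M=\sup_t\big(\|\chi^{1,+}_t\|_{L^1}+\|\chi^{2,+}_t\|_{L^1}\big).
\]
We shall show that $H$ is nonincreasing. We have $f_t=\chi^{1,+}_t$ on $\{\xi\ge0\}$ and $g_t=-\chi^{2,+}_t$ on $\{\zeta<0\}$. Therefore
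\begin{equation}\label{eq:product}
0\le f_t(\bx)g_t(\by)\le|\chi^{1,+}_t(\bx)|+|\chi^{2,+}_t(\by)|+\1_{\xi<0\le\zeta},
\end{equation}
and in particular $H_t\le M$.

Fix $\rho\in C_c^\infty(\R^d)$, nonnegative, with integral $1$ and support in the unit ball. Fix also $\theta\in C^\infty_c(\R^d;[0,1])$, equal to $1$ on the unit ball. For $0<\ep\le1\le R$, put $\rho_\ep=\ep^{-d}\rho(\cdot/\ep)$ and $\theta_R=\theta(\cdot/R)$. For a map $\Theta:\R^d\to\R^d$ and a kernel $G$, define
\[
\Psi[\Theta](\bx,\by)=\theta_R(\Theta\bx)\,\rho_\ep(\Theta\bx-\Theta\by),\qquad F_t(G)=\iint f_t(\bx)g_t(\by)G(\bx,\by)\,\dd\bx\,\dd\by .
\]
We follow $F_r(\Psi[\Theta_r])$ along a partition of $[s,t]$, with the maps $\Theta_r$ of Lemma \ref{lem:binary}. Only two estimates have to be uniform in $\ep$.

\subsection{Preliminary estimates for the kernel}

\begin{lemma}\label{lem:kernel}
Let $\Theta,\tilde\Theta$ be flows along paths of length $\lesssim\eta$, where $\eta\lesssim1$, and let $D=\partial_\xi+\partial_\zeta$. Then
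\begin{gather}
\sup_\bx\int|D\Psi[\Theta]|\,\dd\by+\sup_\by\int|D\Psi[\Theta]|\,\dd\bx\lesssim\eta+R^{-1},\label{eq:D}\\
\big|F_r\big(\Psi[\Theta]-\Psi[\tilde\Theta]\big)\big|\lesssim(M+\ep R^N)\,\|\Theta-\tilde\Theta\|_{W^{1,\infty}}\qquad\text{for all }r.\label{eq:switch}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ode}(a), both kernels vanish outside a set $S=\{|\bx|\le CR,\ |\bx-\by|\le C\ep\}$, and $\partial_\xi\Theta$ has Lipschitz constant $\lesssim\eta$. On $S$ we thus have
\[
|D\Psi[\Theta]|\lesssim R^{-1}\ep^{-d}+\ep^{-d-1}|\partial_\xi\Theta(\bx)-\partial_\xi\Theta(\by)|\lesssim(R^{-1}+\eta)\,\ep^{-d},
\]
which gives \eqref{eq:D}. With $W=\Theta-\tilde\Theta$, we also have on $S$
\[
|\Psi[\Theta]-\Psi[\tilde\Theta]|\lesssim\ep^{-d}|W(\bx)|+\ep^{-d-1}|W(\bx)-W(\by)|\lesssim\ep^{-d}\|W\|_{W^{1,\infty}}.
\]
At the points of $S$ where $\xi<0\le\zeta$, we have $|\xi|\le C\ep$. So \eqref{eq:product} gives $\ep^{-d}F_r(\1_S)\lesssim M+\ep R^N$, and \eqref{eq:switch} follows.
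\end{proof}

\subsection{Passage to the diagonal}

\begin{proposition}\label{prop:compare}
The function $t\mapsto H_t$ is nonincreasing on $[0,T]$.
\end{proposition}

\begin{proof}
It suffices to consider an interval $[s,t]$ on which both remainders satisfy the bound of Definition \ref{def:gen}, say with controls $\omega_i$ and exponents $q_i<3$. Let $\eta=|t-s|^{1/p}$. Let $\pi$ be the uniform partition of $[s,t]$ into $n=2^k$ intervals of length $h$, and let $\Theta_r$ be given by Lemma \ref{lem:binary}. Set
\[
e(r,r')=\omega_1(r,r')^{3/q_1}+\omega_2(r,r')^{3/q_2}+|r'-r|^{3/p}.
\]
The controls are regular and the exponents exceed $1$, so $\sum_\pi e(r,r')\to0$ as $n\to\infty$. We denote by $C_*$ constants that may depend on $\ep$ and $R$, but not on $\pi$.

\smallskip\noindent
\textit{Step 1: One time step.}
Let $[r,r']\in\pi$ and $\Phi=\Phi_{rr'}$. By \eqref{eq:plus} and Lemma \ref{lem:ode}(b) in $L^1$, all $\vp,\psi\in E_3$ satisfy
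\begin{align}
f_{r'}(\vp)&\le f_r(\vp\circ\Phi)-m^1_{(r,r']}(\partial_\xi\vp)+C\,e(r,r')\|\vp\|_{E_3},\label{eq:stepf}\\
g_{r'}(\psi)&\le g_r(\psi\circ\Phi)+m^2_{(r,r']}(\partial_\zeta\psi)+C\,e(r,r')\|\psi\|_{E_3}.\label{eq:stepg}
\end{align}
For the second line we also used $\int\psi\circ\Phi=\int\psi$. The kernel $G=\Psi[\Theta_{r'}]$ is nonnegative and supported in the set $S$ above, and $\|G\|_{W^{3,\infty}}\le C_*$. We choose
\[
\vp(\bx)=\int G(\bx,\by)\,g_{r'}(\by)\,\dd\by,\qquad\psi(\by)=\int f_r(\bx)\,G(\Phi\bx,\by)\,\dd\bx .
\]
Both functions have $E_3$-norm at most $C_*$, and by Fubini's theorem
\begin{equation}\label{eq:chain}
f_{r'}(\vp)=F_{r'}(G),\qquad f_r(\vp\circ\Phi)=g_{r'}(\psi),\qquad g_r(\psi\circ\Phi)=F_r(\Psi[\Theta_{r'}\circ\Phi]).
\end{equation}

We now bound the terms containing the measures. The function $g_{r'}$ is nondecreasing in $\zeta$, the function $f_r$ is nonincreasing in $\xi$, and $G\ge0$. Hence
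\[
\int g_{r'}\,\partial_\zeta G\,\dd\by\le0,\qquad\int f_r\,\partial_\xi G\,\dd\bx\ge0 .
\]
Together with \eqref{eq:D}, the first inequality gives, at every point $\bx$,
\[
-\partial_\xi\vp=\int g_{r'}\,(\partial_\zeta G-DG)\,\dd\by\le C(\eta+R^{-1}).
\]
Since $\|\Phi-\id\|_{L^\infty}\lesssim h^{1/p}$, replacing $\partial_\zeta G(\Phi\bx,\by)$ by $\partial_\zeta G(\bx,\by)$ changes $\partial_\zeta\psi$ by at most $C_*h^{1/p}$. So the second inequality gives, at every point $\by$,
\[
\partial_\zeta\psi\le\int f_r\,(DG-\partial_\xi G)\,\dd\bx+C_*h^{1/p}\le C(\eta+R^{-1})+C_*h^{1/p}.
\]
We add \eqref{eq:stepf} and \eqref{eq:stepg}. By \eqref{eq:chain} and the positivity of $m^1$ and $m^2$,
\begin{equation}\label{eq:onestep}
F_{r'}(\Psi[\Theta_{r'}])-F_r(\Psi[\Theta_{r'}\circ\Phi_{rr'}])\le\big(C(\eta+R^{-1})+C_*h^{1/p}\big)\,\mu((r,r'])+C_*e(r,r').
\end{equation}

\smallskip\noindent
\textit{Step 2: Summation.}
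In \eqref{eq:onestep} we replace $\Theta_{r'}\circ\Phi_{rr'}$ by $\Theta_r$. By \eqref{eq:switch} and \eqref{eq:binary}, the total cost over $\pi$ is $\lesssim(M+\ep R^N)\eta^3$. The left-hand sides then telescope, with $\Theta_t=\id$ and $\Theta_s=\Phi_{st}$. Letting $n\to\infty$ removes every term containing $C_*$, and leaves
\begin{equation}\label{eq:local}
F_t(\Psi[\id])-F_s(\Psi[\Phi_{st}])\le C(\eta+R^{-1})\,\mu((s,t])+C(M+\ep R^N)\,\eta^3 .
\end{equation}

\smallskip\noindent
\textit{Step 3: Conclusion.}
As $\ep\to0$, we have $F_t(\Psi[\id])=\int\theta_Rf_t\,(\rho_\ep*g_t)\to\int\theta_Rf_tg_t$. Put $\tilde f=f_s\circ\Phi_{st}^{-1}$ and $\tilde g=g_s\circ\Phi_{st}^{-1}$. Since $\Phi_{st}$ preserves volume,
\[
F_s(\Psi[\Phi_{st}])=\int\theta_R\tilde f\,(\rho_\ep*\tilde g)\longrightarrow\int\theta_R\tilde f\tilde g\le H_s .
\]
Letting $\ep\to0$ and then $R\to\infty$ in \eqref{eq:local}, we obtain
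\[
H_t-H_s\le C|t-s|^{1/p}\mu((s,t])+CM|t-s|^{3/p}.
\]
The same bound holds on every subinterval of $[s,t]$. Summing it over $l$ equal subintervals gives
\[
H_t-H_s\le Cl^{-1/p}\mu((s,t])+CMl^{1-3/p},
\]
and the right-hand side tends to $0$ as $l\to\infty$.
\end{proof}

\begin{corollary}\label{cor:uniq}
Assertions \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:main} hold, and kinetic solutions are unique.
\end{corollary}

\begin{proof}
Let $f$ be a generalized kinetic solution with initial datum $\1_{u_0>\xi}$. Taking $f^1=f^2=f$, we have $H_0=0$. Hence, for every $t$, the function $f^+_t$ takes only the values $0$ and $1$ almost everywhere. As it is a kinetic function, $f_t^+=\1_{u^+_t>\xi}$ almost everywhere, with $u^+_t=\int\chi^+_t\,\dd\xi$ and $\|u^+_t\|_{L^1}=\|\chi^+_t\|_{L^1}$. The function $u=\int\chi\,\dd\xi$ is jointly measurable, and $u_t=u_t^+$ for a.e.\ $t$. Thus $u\in L^\infty(0,T;L^1(\R^N))$ and $f=\1_{u>\xi}$ almost everywhere. This proves (ii).

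For two kinetic solutions, the identity $\int\1_{a>\xi}(1-\1_{b>\xi})\,\dd\xi=(a-b)^+$ shows that $H_t=\|(u^+_{1}(t)-u^+_{2}(t))^+\|_{L^1}$. So (iii) follows from Proposition \ref{prop:compare}, and it even holds at every time for the representatives $u_i^+$. Uniqueness follows from (iii).
\end{proof}

\section{Rough conservation laws III: A priori estimates}\label{sec:apriori}

We approximate \eqref{eq:scl} on the grid $h\mathbb Z\cap[-1,T+1]$, where $1/h\in\mathbb N$, starting from $u_0$ at time $-1$. The dependence on $h$ is left implicit, except in $m^h$ and $\mu^h$. For a grid point $r$, put $\chi_r=\1_{u_r>\xi}-\1_{\xi<0}$. With $r'=r+h$, define
\[
\tilde\chi=\chi_r\circ\Phi_{rr'}^{-1},\qquad u_{r'}(x)=\int\tilde\chi(x,\xi)\,\dd\xi,\qquad m_{r'}(x,\xi)=\int_{-\infty}^\xi(\chi_{r'}-\tilde\chi)(x,\zeta)\,\dd\zeta .
\]
For $r'\le0$ we have $\Phi_{rr'}=\id$, so that $u_{r'}=u_0$. We call $\vp:\R^d\to\R$ \emph{admissible} if it is Lipschitz and $\vp/(1+|\xi|)$ is bounded. This class is stable under composition with the flows of Section \ref{sec:char}.

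\begin{lemma}\label{lem:collapse}
If $u_r\in L^1\cap L^2$, then $u_{r'}\in L^1\cap L^2$ and $\|u_{r'}\|_{L^1}\le\|u_r\|_{L^1}$. Moreover, $m_{r'}$ is nonnegative and integrable, and for admissible $\vp$
\begin{equation}\label{eq:scheme}
\chi_{r'}(\vp)=\chi_r(\vp\circ\Phi_{rr'})-m_{r'}(\partial_\xi\vp).
\end{equation}
\end{lemma}

\begin{proof}
The map $\Phi_{rr'}$ preserves volume and is at bounded distance from the identity. Hence $\|u_{r'}\|_{L^1}\le\|\tilde\chi\|_{L^1}=\|u_r\|_{L^1}$, and $(1+|\xi|)\tilde\chi$ is integrable. Since $V(x,0)=0$, the map also preserves each of the half-spaces $\{\pm\xi>0\}$. So $\tilde\chi+\1_{\xi<0}$ takes values in $[0,1]$.

For a.e.\ $x$, the function $\chi_{r'}-\tilde\chi$ is therefore nonnegative for $\xi<u_{r'}(x)$ and nonpositive for $\xi>u_{r'}(x)$. Its integral in $\xi$ vanishes. Its primitive $m_{r'}$ is thus nonnegative, and $|\xi|\,m_{r'}\to0$ as $|\xi|\to\infty$. An integration by parts in $\xi$ gives
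\[
\tfrac12u_{r'}(x)^2+\int m_{r'}(x,\xi)\,\dd\xi=\int\xi\,\tilde\chi(x,\xi)\,\dd\xi ,
\]
so that $u_{r'}\in L^2$ and $m_{r'}\in L^1$. The same integration by parts against $\vp$ gives \eqref{eq:scheme}.
\end{proof}

Let $m^h=\sum_r\delta_r\otimes m_r$, where the sum runs over the grid points $r>-1$, and let $\mu^h$ be its time marginal.

\begin{proposition}\label{prop:apriori}
Let $s<t$ be grid points, $\eta=|t-s|^{1/p}$, and let $\vp$ be admissible. Then
\begin{align}
|\chi_t(\vp)-\chi_s(\vp)|&\lesssim\big(\eta\|u_0\|_{L^1}+\mu^h((s,t])\big)\|\nabla\vp\|_{L^\infty},\label{eq:ap1}\\
\big|\chi_t(\vp)-\chi_s(\vp+A^*_{st}\vp)+m^h_{(s,t]}(\partial_\xi\vp)\big|&\lesssim\big(\eta^3\|u_0\|_{L^1}+\eta\,\mu^h((s,t])\big)\|\nabla\vp\|_{W^{2,\infty}},\label{eq:ap2}
\end{align}
the second bound being for $\nabla\vp\in W^{2,\infty}$. For all sufficiently small $h$,
\begin{equation}\label{eq:energy}
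\|u_t\|_{L^2}^2+\mu^h((-1,t])\le\|u_0\|_{L^2}^2+C\|u_0\|_{L^1}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:binary} to the partition $\pi$ of $[s,t]$ given by the grid, and sum \eqref{eq:scheme} with the test functions $\vp\circ\Theta_{r'}$. This gives
\[
\chi_t(\vp)=\chi_s(\vp\circ\Theta_s)-\sum_\pi m_{r'}\big(\partial_\xi(\vp\circ\Theta_{r'})\big)+\sum_\pi\chi_r\big(\vp\circ\Theta_{r'}\circ\Phi_{rr'}-\vp\circ\Theta_r\big).
\]
By \eqref{eq:binary}, the last sum is $\lesssim\eta^3\|u_0\|_{L^1}\|\nabla\vp\|_{L^\infty}$ in absolute value. Since $\|\Theta_r-\id\|_{W^{1,\infty}}\lesssim\eta\lesssim1$, we get \eqref{eq:ap1}. For \eqref{eq:ap2}, expand $\vp\circ\Theta_s$ by Lemma \ref{lem:ode}(b) in $L^\infty$, and use
\[
\|\partial_\xi(\vp\circ\Theta_{r'})-\partial_\xi\vp\|_{L^\infty}\lesssim\eta\|\nabla\vp\|_{W^{1,\infty}}.
\]

Now take $\vp=\xi$ in \eqref{eq:ap2}. We have $\chi_t(\xi)=\frac12\|u_t\|_{L^2}^2$ and $\|A^*_{st}\xi\|_{L^\infty}\lesssim\eta$, so
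\[
\tfrac12\|u_t\|_{L^2}^2+(1-C\eta)\,\mu^h((s,t])\le\tfrac12\|u_s\|_{L^2}^2+C\|u_0\|_{L^1}.
\]
For small $h$, the interval $[-1,t]$ can be cut at grid points into a number of pieces bounded independently of $h$, on each of which $C\eta\le\frac12$. Summing over these pieces gives \eqref{eq:energy}.
\end{proof}

\section{Rough conservation laws IV: Existence}\label{sec:exist}

\begin{proposition}\label{prop:exist}
Let $u_0\in L^1\cap L^2$ and $f_0=\1_{u_0>\xi}$. There are kinetic functions $f_t^\pm$ and a finite nonnegative measure $m$ satisfying condition \textup{(2)} of Definition \ref{def:gen} with $q=p$, such that $f^+_0=f^-_0=f_0$ and
\[
\sup_{t\in[0,T]}\int(1+|\xi|)\,|\chi^\pm_t|<\infty .
\]
The path $f^+$ is weakly-$*$ right-continuous, and $f^+_t=f^-_t$ for all but countably many $t$.
\end{proposition}

\begin{proof}
In this proof the constants may also depend on $u_0$, and we write $\chi^h_r$ for the functions of Section \ref{sec:apriori}.

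\smallskip\noindent
\textit{Step 1: Compactness.}
By Lemma \ref{lem:collapse} and \eqref{eq:energy}, there is $C_0$ such that, for small $h$, all the $\chi^h_r$ belong to
\[
\mathcal K=\Big\{\chi:\ \chi+\1_{\xi<0}\text{ is }[0,1]\text{-valued and nonincreasing in }\xi,\ \int(1+|\xi|)|\chi|\le C_0\Big\}.
\]
On this set $|\chi|=\operatorname{sgn}(\xi)\chi$, so $\mathcal K$ is weakly-$*$ sequentially compact in $L^\infty(\R^d)$. Its elements correspond to kinetic functions.

By \eqref{eq:energy}, along a sequence $h\to0$, the measures $m^h$ converge weakly-$*$ to a finite nonnegative measure $m$, and the $\mu^h$ converge weakly to a finite measure $\mu$ on $[-1,T+1]$. The time marginal of $m$ is at most $\mu$. Let $\mathcal D$ be a countable dense subset of $(-1,T+1)$ containing no atom of $\mu$, and let $t_h$ denote the last grid point not exceeding $t$. After a diagonal extraction, $\chi^h_{t_h}$ converges weakly-$*$ to some $\chi_t\in\mathcal K$ for every $t\in\mathcal D$.

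Let $s<t$ in $\mathcal D$ and $\vp\in E_3$. Then $A^*_{s_ht_h}\vp\to A^*_{st}\vp$ in $L^1$, and $\mu^h((s_h,t_h])=\mu^h((s,t])\to\mu((s,t])$. The function $\partial_\xi\vp$ is integrable and Lipschitz, so it vanishes at infinity and $m^h_{(s,t]}(\partial_\xi\vp)\to m_{(s,t]}(\partial_\xi\vp)$. Passing to the limit in \eqref{eq:ap1} and \eqref{eq:ap2}, we find
\begin{gather}
\|\chi_t-\chi_s\|_{E_{-1}}\lesssim|t-s|^{1/p}+\mu((s,t]),\label{eq:lim1}\\
\big|\chi_t(\vp)-\chi_s(\vp+A^*_{st}\vp)+m_{(s,t]}(\partial_\xi\vp)\big|\lesssim\big(|t-s|^{3/p}+|t-s|^{1/p}\mu((s,t])\big)\|\vp\|_{E_3}.\label{eq:lim2}
\end{gather}

\smallskip\noindent
\textit{Step 2: The equations.}
By \eqref{eq:lim1}, the right and left limits $\chi^\pm_t$ of $\chi$ along $\mathcal D$ exist in $E_{-1}$ at every $t\in[0,T]$. They are also weak-$*$ limits and belong to $\mathcal K$. They coincide unless $t$ is an atom of $\mu$. Both paths have one-sided limits in $E_{-1}$, and $\chi^+$ is right-continuous. We set $f^\pm=\chi^\pm+\1_{\xi<0}$ and restrict $m$ to $[0,T]\times\R^d$.

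Since $V^i$ is divergence free and vanishes on $\{\xi=0\}$, we have $\int_{\xi<0}L_i\psi=0$ for all $\psi\in W^{1,1}$. Thus $\int_{\xi<0}A^*_{st}\vp=0$, and \eqref{eq:lim2} holds with $f$ in place of $\chi$. In \eqref{eq:lim2}, let both times decrease, or both increase, to given points $s<t$ of $[0,T]$. We obtain \eqref{eq:plus} and \eqref{eq:minus} with
\[
\|f^{\pm,\natural}_{st}\|_{E_{-3}}\lesssim|t-s|^{3/p}+|t-s|^{1/p}\mu(I^\pm_{st}),\qquad I^+_{st}=(s,t],\quad I^-_{st}=[s,t).
\]
As $p\ge2$ and $\mu$ is finite, the right-hand side is $\lesssim\omega(s,t)^{3/p}$ for
\[
\omega(s,t)=|t-s|+|t-s|^{1/3}\big(\mu(I^+_{st})+\mu(I^-_{st})\big)^{2/3}.
\]
This is a control by H\"older's inequality, and it is regular. The remainders have one-sided limits in $E_{-3}$, because $\chi^\pm$ have such limits in $E_{-1}$ and $A^*_{st}:E_3\to E_1$ depends continuously on $(s,t)$.

\smallskip\noindent
\textit{Step 3: The initial condition.}
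The scheme is stationary for negative times, so $f^-_0=f_0$. Let $w=f^+_0-f_0$, which belongs to $L^1$. Letting $s\uparrow0$ and $t\downarrow0$ in \eqref{eq:lim2} gives $w(\vp)=-m_{\{0\}}(\partial_\xi\vp)$. The function $1-2f_0$ is nondecreasing in $\xi$, and $(1-2f_0)w=|w|$. Take $\vp=\theta_R\cdot\big(\rho_\ep*(1-2f_0)\big)$, with $\theta_R$ and $\rho_\ep$ as in Section \ref{sec:uniq}. Then $\partial_\xi\vp\ge-C/R$, so that $w(\vp)\le C/R$. Letting $\ep\to0$ and then $R\to\infty$ gives $\|w\|_{L^1}=0$. Hence $f^+_0=f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:uniq}, only the existence of a solution in $L^\infty(0,T;L^2(\R^N))$ remains to be proved. Let $f^\pm$ be given by Proposition \ref{prop:exist}. The functions $\rho_{1/k}*f^+_t$ are right-continuous in $t$ and continuous in $\bx$. So $f=\limsup_k\rho_{1/k}*f^+$ is jointly measurable, and $f_t=f^+_t$ almost everywhere for each $t$. Thus $f$ is a generalized kinetic solution with initial datum $\1_{u_0>\xi}$. By (ii), $f=\1_{u>\xi}$ for a kinetic solution $u$. Finally, $\frac12\|u_t\|_{L^2}^2=\int|\xi|\,|\chi^+_t|$ for a.e.\ $t$, and this quantity is bounded.
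\end{proof}

\end{document}
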